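\documentclass[12pt,a4paper]{article}
\usepackage{geometry,microtype}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cone}{\mathcal{C}}
\DeclareMathOperator{\Real}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{\textbf{Inner functions with gaps tending to infinity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We construct infinite Blaschke products and singular inner
functions whose Taylor series have gaps tending to infinity. We also show
that a measurable subset of the circle can be changed on a set of arbitrarily
small measure so that the Fourier series of its indicator has such gaps. In
the opposite direction, the gaps of an inner function cannot come close to
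those of a Hadamard series.
\end{abstract}

\section{Introduction}

\subsection{Gap series of constant modulus}

Let $\T=\R/\Z$, identified with the unit circle by $z=e(x):=e^{2\pi ix}$, and
write $|E|$ for the Lebesgue measure of $E\subset\T$. We consider infinite
power series $\sum_n c_nz^{\lambda_n}$, with $c_n\neq0$, whose exponents
satisfy the classical gap condition
\begin{equation}\label{EQ:gap}
  \lambda_{n+1}-\lambda_n\to\infty .
\end{equation}
This paper answers the following question.

\begin{quote}
Can an infinite power series satisfying \eqref{EQ:gap} be an inner function?
\end{quote}

A bounded analytic function in the unit disc is \emph{inner} if its boundary
values have modulus one almost everywhere, and \emph{singular inner} if in
addition it has no zeros. We allow a unimodular constant factor in Blaschke
products. For Hadamard gaps, $\inf_n\lambda_{n+1}/\lambda_n>1$, the answer is
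known to be negative. Under \eqref{EQ:gap} it turns out to be positive, for
both basic types of inner functions.

\begin{thm}\label{THM:MAIN}
Let $P$ be an analytic polynomial with $|P|<1$ on $\T$, and let
$\{\Omega(n)\}_{n\geq1}$ be positive numbers.
\begin{enumerate}
\item[(i)] There is a Blaschke product of the form
\[
  \Theta(z)=P(z)+\sum_{n=1}^\infty c_nz^{\lambda_n},\qquad c_n\neq0,
\]
where $\deg P<\lambda_1<\lambda_2<\ldots$, $\lambda_n\geq\Omega(n)$, and
$\lambda_{n+1}-\lambda_n\to\infty$.
\item[(ii)] If $P$ has no zeros in the closed unit disc, there is also a
singular inner function of this form.
\end{enumerate}
\end{thm}

The difficulty lies in making \emph{all} late gaps large. A merely sparse
spectrum is produced by the recursion
\begin{equation}\label{EQ:naive}
  P_{k+1}=P_k+\tfrac12(1-|P_k|^2)z^{N_k}
\end{equation}
on $\T$, with rapidly increasing $N_k$. However, the factor $1-|P_k|^2$, which
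keeps the values inside the disc, copies the small differences of the spectrum
of $P_k$ into the new block.

The real counterpart of an inner function is a function with values $\pm1$.
Our second result is a correction theorem for such functions.

\begin{thm}\label{THM:SET}
Let $E_0\subset\T$ be measurable with $0<|E_0|<1$, and let $\varepsilon>0$.
There is a measurable set $E\subset\T$ such that:
\begin{enumerate}
\item[(i)] $|E|=|E_0|$ and $|E\,\triangle\,E_0|<\varepsilon$.
\item[(ii)] The Fourier spectrum of $\mathbf 1_E$ is
$\{0,\pm\lambda_1,\pm\lambda_2,\ldots\}$, where
$0<\lambda_1<\lambda_2<\ldots$ satisfy \eqref{EQ:gap}.
\end{enumerate}
\end{thm}

\subsection{Background}

Condition \eqref{EQ:gap} is the natural hypothesis in the theorems of
N.~Wiener \cite{wiener} and A.~E.~Ingham \cite{ingham}, by which the $L^2$-norm
of a gap series is controlled by its norm on any arc. For Hadamard gaps,
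A.~Zygmund replaced arcs by sets of positive measure. In particular, a
nonconstant Hadamard series is not constant on any such set, see
\cite[Chapter~V]{zygmund}, and F.~Nazarov \cite{nazarov} for quantitative
versions. Theorem~\ref{THM:SET} shows that under \eqref{EQ:gap} the sum may
take only two values.

R.~Douglas, H.~Shapiro and A.~Shields \cite{dss} proved that an infinite
Hadamard series in $H^2$ is cyclic for the backward shift. Equivalently, it
has no pseudocontinuation of bounded characteristic to the exterior disc.
Every inner function has such a pseudocontinuation, so the series is not
inner. A.~B.~Aleksandrov \cite{aleks96} extended this to all spectra that are
$\Lambda(1)$-sets. His paper \cite{aleks97} gives arithmetic conditions with
the same effect, as well as very sparse spectra that do carry
pseudocontinuable functions. See also \cite{aleks97b} and the book of W.~Ross
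and H.~Shapiro \cite{rossshapiro}. These are the works closest to
Theorem~\ref{THM:MAIN}. Being inner is a nonlinear constraint, much stronger
than having a pseudocontinuation, and we know of no earlier answer to the
question above.

Indicator functions with spectrum of density zero were constructed by
F.~Nazarov and A.~Olevskii \cite{nazarovolevskii}, and related correction
theorems are due to S.~Kislyakov and P.~Perstneva \cite{kislyakov}. There the
spectrum is confined to a sparse union of long intervals, inside which small
gaps are permitted.

\subsection{Approximation and the size of the gaps}

The freedom in the choice of $P$ gives a gap version of Carath\'eodory's
approximation theorem.

\begin{cor}\label{COR:approx}
Every analytic function $f$ in the disc with $|f|\leq1$ is a locally uniform
limit of infinite Blaschke products satisfying \eqref{EQ:gap}. If $f$ has no
zeros, singular inner functions may be used instead. If $f$ is inner, the
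convergence also holds in $H^2$.
\end{cor}

In Theorem~\ref{THM:MAIN} the exponents may grow as fast as we wish. The gaps,
on the other hand, are subject to a restriction that sets in well before the
Hadamard range.

\begin{thm}\label{THM:UPPER}
Let $\lambda_0<\lambda_1<\ldots$ be the spectrum of an inner function that is
not a monomial. Then
\[
  \lambda_{n}-\lambda_{n-1}<\lambda_{n}
  \exp\Bigl(-\tfrac13\sqrt{\log\lambda_{n}}\Bigr)
  \qquad\text{for infinitely many } n .
\]
\end{thm}

We do not determine the optimal rate. Our construction gives no useful lower
bound for the gaps in terms of $\lambda_n$, and we do not know whether
$\lambda_{n+1}-\lambda_n\geq\lambda_n^{c}$ is possible for some $c>0$.

\subsection{Method and organization}

We raise the $L^2$-norm of a bounded polynomial by adding orthogonal
corrections, as in Aleksandrov's construction of inner functions in the ball
\cite{aleks82}. The corrections are built from independent variables and form
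Hardy martingales in the sense of D.~Garling \cite{garling}. They are moved to
the circle by lacunary dilations, a standard transference, see J.~Bourgain
\cite{bourgain}.

Two further ingredients produce the gaps. First, we replace the factor
$1-|P_k|^2$ in \eqref{EQ:naive} by the product of its translates along a finite
subgroup. This product is periodic, so its spectrum has gaps. A change of the
auxiliary variables makes the factors nearly independent, which keeps the
product from being too small. Second, we show that the part of $1-|P_k|^2$ that
remains unused can be written as a sum of positive functions with shorter
periods. The process can then be repeated with a larger gap.

Section~2 sets up the notation. Section~3 develops these two ingredients.
Theorems~\ref{THM:MAIN} and~\ref{THM:SET} and Corollary~\ref{COR:approx} are
proved in Section~4, and Theorem~\ref{THM:UPPER} in Section~5.

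\section{Gaps on tori of higher dimension}

\subsection{Increments and their variance}

All integrals are taken with respect to normalized Haar measure, smooth means
$C^\infty$, and $\|f\|_A=\sum_\alpha|\widehat f(\alpha)|$. We treat three cases
in parallel: (B) for Blaschke products, (S) for singular inner functions, and
(R) for real functions.

Let $0<R\leq1$. A continuous function $H$ on a torus is
\emph{$R$-admissible} if $|H|<R$ everywhere and, in addition,
\begin{itemize}
\item in case (S), $H$ is the exponential of a continuous function;
\item in case (R), $H$ is real.
\end{itemize}
Admissibility is preserved by composition with a continuous map between tori.
By compactness, it is also preserved by sufficiently small uniform
perturbations, taken real in case (R).

The first variable $x$ of a torus $X=\T\times\T^m$ plays a special role, and
$m=0$ is allowed. A function on $X$ is \emph{$K$-gapped} if any two distinct
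points $(n,\mu)$, $(n',\mu)$ of its spectrum with the same $\mu\in\Z^m$ satisfy
$|n-n'|\geq K$. A nonzero integer vector is \emph{positive} if its last nonzero
entry is positive.

An \emph{increment over $X$} is a smooth function $G(\xi,y)$ on some torus
$X\times\T^l$ with the following property. In cases (B) and (S), every point
$(\alpha,\nu)\in\Z^{1+m}\times\Z^l$ of its spectrum has $\nu$ positive. In case
(R), $G$ is real and every such point has $\nu\neq0$. The \emph{variance} of
$G$ is
\[
  V_G(\xi)=\int_{\T^l}|G(\xi,y)|^2\,dy .
\]
Since $G$ has mean zero in $y$, every function $F$ on $X$ satisfies
\begin{equation}\label{EQ:pyth}
  \int_{\T^l}|F(\xi)+G(\xi,y)|^2\,dy=|F(\xi)|^2+V_G(\xi).
\end{equation}
If $G$ is $K$-gapped, then Parseval's identity gives
\begin{equation}\label{EQ:lowfreq}
  \widehat{V_G}(n,0)=\sum_{\alpha,\nu}
  \widehat G(\alpha+(n,0),\nu)\overline{\widehat G(\alpha,\nu)}=0,
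  \qquad 0<|n|<K .
\end{equation}

The following change of variables will be used twice.

\begin{lemma}\label{LEM:change}
Let $G$ be a $K$-gapped increment on $X\times\T^l$, and let
$\psi:\T^d\to\R^l$ be smooth. Then
\[
  G^\psi(\xi,u,y):=G(\xi,y+\psi(u))
\]
is a $K$-gapped increment over $X$, defined on $X\times\T^d\times\T^l$. For
every $\xi$, the functions $G^\psi(\xi,\cdot,\cdot)$ and $G(\xi,\cdot)$ have the
same distribution.
\end{lemma}

\begin{proof}
The Fourier coefficient of $G^\psi$ at $(\alpha,\mu,\nu)$ is the product of
$\widehat G(\alpha,\nu)$ and the coefficient of $e(\nu\cdot\psi)$ at $\mu$.
Also, $(\mu,\nu)$ is positive whenever $\nu$ is. This proves the first claim.
The second follows from translation invariance in $y$.
\end{proof}

\subsection{A cone of periodic functions}

Call a function on $X$ \emph{$K$-periodic} if it is invariant under translation
by some point $h=(1/q,h')\in X$ with rational coordinates, where $q\geq K$ is an
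integer. Every frequency $(n,\mu)$ of such a function satisfies
$n/q+\mu\cdot h'\in\Z$, so $\mu$ determines $n$ modulo $q$. Thus $K$-periodic
functions are $K$-gapped.

Let $\Cone_K(X)$ be the set of nonempty finite sums of strictly positive
$K$-periodic trigonometric polynomials. Different summands may have different
periods $h$. This set is a convex cone. If $\rho\in\Cone_K(X)$, then
$\rho-\varepsilon\in\Cone_K(X)$ for all small $\varepsilon>0$, since
$\varepsilon$ may be subtracted from one of the summands.

\begin{lemma}\label{LEM:cone}
Let $\rho$ be a real trigonometric polynomial on $X$ such that
\[
  \sum_{\alpha\neq0}|\widehat\rho(\alpha)|<\widehat\rho(0),
  \qquad \widehat\rho(n,0)=0\quad\text{for } 0<|n|<K .
\]
Then $\rho\in\Cone_K(X)$.
\end{lemma}

\begin{proof}
For some constant $c>0$ we have
\[
  \rho(\xi)=c+\sum_{\alpha\neq0}
  \Bigl(|\widehat\rho(\alpha)|
  +\Real\bigl(\widehat\rho(\alpha)e(\alpha\cdot\xi)\bigr)\Bigr),
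\]
where the sum runs over the spectrum. The terms are nonnegative, and they
become strictly positive when $c$ is shared among them. If $\alpha=(n,0)$, then
$|n|\geq K$ and the term has period $(1/|n|,0)$. If $\alpha=(n,\mu)$ with
$\mu_j\neq0$, it has period $(1/K,h')$, where $h'_j=-n/(K\mu_j)$ and the other
entries of $h'$ are zero.
\end{proof}

\section{Increments with prescribed variance}

\subsection{The main building block}

If $F+G$ is $R$-admissible, then $V_G<R^2-|F|^2$ by \eqref{EQ:pyth}. Within the
cone $\Cone_K(X)$ this is the only restriction, even when $G$ is required to be
$K$-gapped.

\begin{prop}\label{PROP:variance}
Let $F$ be an $R$-admissible trigonometric polynomial on $X$, and let
$\rho\in\Cone_K(X)$ satisfy $\rho<R^2-|F|^2$ everywhere. Then there is a
$K$-gapped increment $G$ over $X$ such that $F+G$ is $R$-admissible and
$V_G=\rho$.
\end{prop}

\begin{proof}
Write $\rho=\sum_{i=1}^I\rho_i$, where $\rho_i$ is a strictly positive
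$K$-periodic trigonometric polynomial with period $h_i$. Note that
$\rho_i\leq1$. Fix an integer $L\geq2$ with $Lh_i=0$ for all $i$.

Call $t\in[0,1]^I$ \emph{attainable} if there is a $K$-gapped increment $G$ such
that $H=F+G$ is $R$-admissible, $V_G=\sum_it_i\rho_i$, and, in case (S),
\begin{equation}\label{EQ:jensen}
  \int\log|H(\xi,y)|\,dy=\log|F(\xi)|,\qquad \xi\in X .
\end{equation}
The point $t=0$ is attainable, with $G=0$. We shall find $\delta>0$ such that
any coordinate of any attainable point can be increased by any
$s\in(0,\delta]$, provided it does not exceed $1$. After finitely many steps we
then reach $t=(1,\ldots,1)$.

\medskip\noindent\emph{Step 1. A uniform lower bound.}
Put
\[
  \beta(\zeta)=
  \begin{cases}
    R^2-|\zeta|^2 & \text{in cases (B) and (R)},\\
    |\zeta|^2(R^2-|\zeta|^2) & \text{in case (S)}.
  \end{cases}
\]
For $|\zeta|<R$ we have $0\leq\beta(\zeta)\leq1$ and
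\begin{equation}\label{EQ:beta}
  \beta(\zeta)\leq2(R-|\zeta|),\qquad\text{and in case (S) also}\quad
  \beta(\zeta)\leq|\zeta| .
\end{equation}
We claim that there is $\gamma>0$, depending only on $F$, $R$ and $\rho$, such
that every $H$ as above satisfies
\begin{equation}\label{EQ:gamma}
  \int\beta(H(\xi,y))^2\,dy\geq\gamma,\qquad\xi\in X .
\end{equation}
Let $c=\min_X(R^2-|F|^2-\rho)>0$ and fix $\xi$. By \eqref{EQ:pyth}, the function
$R^2-|H(\xi,\cdot)|^2$ has mean at least $c$. Its values lie in $[0,1]$, so it
is at least $c/2$ on a set of measure at least $c/2$. This proves the claim in
cases (B) and (R). In case (S), let $M=\max_X\log(1/|F|)$. By \eqref{EQ:jensen}
and Markov's inequality, $|H(\xi,\cdot)|\geq e^{-4M/c}$ outside a set of
measure at most $c/4$. Hence $\beta(H)\geq\frac c2e^{-8M/c}$ on a set of measure
at least $c/4$, which proves the claim. We set
\[
  \delta=\gamma^L/64 .
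\]

\medskip\noindent\emph{Step 2. Making the translates independent.}
Let $t$ be attained by $H=F+G$ on $X\times\T^l$. Fix $i$ and write $h=h_i$.
Introduce the variable
\[
  u=(u_0,y_0,\ldots,y_{L-1})\in\T\times(\T^l)^L,
\]
and let $g=(1/L,0,\ldots,0)$. For $u_0\in[j/L,(j+1)/L)$, let $\psi_0(u)$ be the
representative of $y_j$ in $[0,1)^l$. When $u_0$ is fixed, the points
$\psi_0(u+jg)$, $0\leq j<L$, are a cyclic permutation of
$y_0,\ldots,y_{L-1}$. Hence the $L$ points $y+\psi_0(u+jg)$ are independent and
uniformly distributed in $\T^l$. By \eqref{EQ:gamma},
\begin{equation}\label{EQ:indep}
  \iint\prod_{j=0}^{L-1}
  \beta\bigl(H(\xi+jh,\,y+\psi_0(u+jg))\bigr)^2\,du\,dy\geq\gamma^L,
  \qquad\xi\in X .
\end{equation}
Multiplying $\psi_0$ by a smooth cutoff that vanishes near its
discontinuities, we obtain a smooth $\R^l$-valued function $\psi$ that equals
$\psi_0$ outside a set of measure less than $\gamma^L/(2L)$. Put
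$\widetilde H=F+G^\psi$ and
\[
  a(\xi,u,y)=\prod_{j=0}^{L-1}\beta\bigl(\widetilde H(\xi+jh,u+jg,y)\bigr),
  \qquad v(\xi)=\iint a(\xi,u,y)^2\,du\,dy .
\]
By Lemma~\ref{LEM:change}, $\widetilde H$ also attains $t$. The functions $a$
and $v$ are smooth and have the following properties:
\begin{enumerate}
\item[(a)] $0\leq a\leq\beta(\widetilde H)$, because each factor lies in
$[0,1]$;
\item[(b)] $a$ has period $(h,g,0)$, because this translation permutes the
factors, and consequently $v$ has period $h$;
\item[(c)] $v\geq\gamma^L/2$, because $a^2$ agrees with the integrand in
\eqref{EQ:indep} outside a set of measure less than $\gamma^L/2$.
\end{enumerate}

\medskip\noindent\emph{Step 3. Adding a periodic term.}
Let $\chi(w)=e(w)$ in cases (B) and (S), and $\chi(w)=\sqrt2\cos2\pi w$ in case
(R). For $0<s\leq\delta$, define
\[
  b=\sqrt{s\rho_i/v}\;a,\qquad
  G'(\xi,u,y,w)=G^\psi(\xi,u,y)+b(\xi,u,y)\chi(w).
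\]
The function $b$ is smooth. By (b) it is $K$-periodic, hence $K$-gapped. The
frequencies of $G^\psi$ have last entry $0$. Those of $b\chi$ have last entry
$1$, or $\pm1$ in case (R). It follows that $G'$ is a $K$-gapped increment over
$X$, and that
\[
  V_{G'}=V_G+\iint b^2\,du\,dy=V_G+s\rho_i .
\]
By (a) and (c),
\[
  |b\chi|\leq\sqrt2\,\sqrt{2\delta\gamma^{-L}}\;\beta(\widetilde H)
  =\tfrac14\beta(\widetilde H).
\]
Thus \eqref{EQ:beta} gives $|F+G'|<R$. In case (S) it also gives
$|b\chi|\leq|\widetilde H|/4$. Hence
$F+G'=\widetilde H\,(1+b\chi/\widetilde H)$ has a continuous logarithm, and
$\int\log|F+G'|\,dw=\log|\widetilde H|$, so \eqref{EQ:jensen} is preserved. We
have increased $t_i$ by $s$, as required.
\end{proof}

\subsection{Polynomial increments with constant deficit}

If $H=F+G$, where $F$ is a function on $X$ and $G$ is an increment over $X$, we
call
\[
  R^2-|F|^2-V_G=\int(R^2-|H|^2)\,dy
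\]
the \emph{$R$-deficit} of $H$. It is a function on $X$. To enlarge the gap later,
we need it to be exactly constant.

\begin{lemma}\label{LEM:poly}
Let $F$ be an $R$-admissible trigonometric polynomial on $X$ with
$R^2-|F|^2\in\Cone_K(X)$, and let $\varepsilon>0$. There is a trigonometric
polynomial $G$, which is a $K$-gapped increment over $X$, such that $F+G$ is
$R$-admissible and its $R$-deficit is a constant in $(0,\varepsilon)$.
\end{lemma}

\begin{proof}
Choose $0<\eta<\varepsilon$ with $\rho=R^2-|F|^2-\eta\in\Cone_K(X)$, and let
$G_\infty$ be given by Proposition~\ref{PROP:variance}. The symmetric cubical
partial sums $G_j$ of its Fourier series are $K$-gapped increments, and they
converge to $G_\infty$ in $C^\infty$. Hence the real trigonometric polynomials
$D_j=\rho-V_{G_j}$ tend to zero in $C^\infty(X)$. In particular,
\begin{equation}\label{EQ:half}
  \sum_\alpha|\widehat{D_j}(\alpha)|^{1/2}\to0 .
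\end{equation}
For each $\alpha\neq0$ in the spectrum of $D_j$, write
$\widehat{D_j}(\alpha)=d_\alpha e(\theta_\alpha)$ with $d_\alpha>0$. Append a new
variable $w_\alpha$ and put
\[
  f_\alpha=\sqrt{d_\alpha/2}\,
  \bigl(1+e(\alpha\cdot\xi+\theta_\alpha)\bigr)e(w_\alpha).
\]
In case (R), replace $f_\alpha$ by $\sqrt2\Real f_\alpha$. By
\eqref{EQ:lowfreq}, applied to $G_\infty$ and $G_j$, no such $\alpha$ has the
form $(n,0)$ with $0<|n|<K$. Thus $f_\alpha$ is $K$-gapped. Its variance is
$d_\alpha+\Real(\widehat{D_j}(\alpha)e(\alpha\cdot\xi))$.

Since the new variables are distinct, $G=G_j+\sum_\alpha f_\alpha$ is a
$K$-gapped increment, and
\[
  V_G=V_{G_j}+D_j-\widehat{D_j}(0)+\sum_\alpha d_\alpha=\rho+\kappa_j,
\]
where $\kappa_j$ is a constant. By \eqref{EQ:half}, both $\kappa_j$ and
$\|G-G_\infty\|_\infty$ tend to zero. For large $j$, the function $F+G$ is
therefore $R$-admissible, with $R$-deficit $\eta-\kappa_j\in(0,\varepsilon)$.
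\end{proof}

\subsection{Enlarging the gap}

We now show that a small constant deficit allows us to return to the cone,
with a larger parameter.

\begin{lemma}\label{LEM:renew}
Let $p$ be an odd prime. Let $H(x,y)=P(x)+G(x,y)$ be an $R$-admissible
trigonometric polynomial, where $G$ is a $K$-gapped increment over $\T$. Suppose
that its $R$-deficit is a constant $\eta$ with
\[
  2p\eta<1-R^2 .
\]
Then there is a trigonometric polynomial $\widetilde G$, which is a $K$-gapped
increment over $\T$, such that $\widetilde H=P+\widetilde G$ is $R$-admissible,
has $R$-deficit $\eta$, and satisfies $1-|\widetilde H|^2\in\Cone_p$.
\end{lemma}

\begin{proof}
\emph{Step 1. Averaging over points of order $p$.}
We have $\eta>0$, and we may write
\[
  G=\sum_{\nu\neq0}G_\nu(x)e(\nu\cdot y),\qquad
  r:=R^2-|H|^2=\eta+\sum_{\nu\in J}r_\nu(x)e(\nu\cdot y),
\]
with a finite set $J\subset\Z^l\setminus\{0\}$. For a function of $u\in\T^d$,
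let $A_p$ denote its average over all translations by
$\Gamma=(\frac1p\Z/\Z)^d$. This operator keeps the frequencies in $p\Z^d$ and
deletes the others.

For $d=1$, expanding the exponential in the norm $\|\cdot\|_A$ and using
$p\geq3$, we get
\[
  \kappa(t):=\|A_p\exp(it\cos2\pi u)\|_A=1-t^2/4+O(|t|^3),\qquad t\to0 .
\]
Thus $\kappa(t)<1$ for small real $t\neq0$. Choose a small vector
$\omega\in\R^l$ that is orthogonal to no element of $J$, so that
$\kappa(2\pi\nu\cdot\omega)<1$ for all $\nu\in J$. Put
\[
  \psi(u)=\omega\sum_{j=1}^d\cos2\pi u_j,\qquad u\in\T^d .
\]
Then $\|A_pe(\nu\cdot\psi)\|_A=\kappa(2\pi\nu\cdot\omega)^d$. Hence, for large
$d$, the function $r^\psi(x,u,y)=r(x,y+\psi(u))$ satisfies
\begin{equation}\label{EQ:Ap}
  \|A_pr^\psi-\eta\|_A<\eta .
\end{equation}

Choose trigonometric polynomials $q_\nu(u)$ with $\|q_\nu\|_2=1$ that are very
close to $e(\nu\cdot\psi)$ in $\|\cdot\|_A$. In case (R), take
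$q_{-\nu}=\overline{q_\nu}$. Define
\begin{equation}\label{EQ:Gtilde}
  \widetilde G(x,u,y)=\sum_{\nu\neq0}G_\nu(x)q_\nu(u)e(\nu\cdot y).
\end{equation}
As in Lemma~\ref{LEM:change}, this is a $K$-gapped increment. The normalization
of $q_\nu$ gives $V_{\widetilde G}=V_G$, so the deficit is unchanged. Moreover,
$\widetilde G$ is as close as we wish to $G^\psi$ in $\|\cdot\|_A$. We may
therefore assume that $\widetilde H$ is $R$-admissible and, by \eqref{EQ:Ap},
that $\widetilde r=R^2-|\widetilde H|^2>0$ satisfies
\[
  A_p\widetilde r=\eta+D,\qquad\|D\|_A<\eta .
\]
Since the deficit equals $\eta$ at every $x$, we also have
$\widehat D(n,0,0)=0$ for all $n\in\Z$.

\medskip\noindent\emph{Step 2. The decomposition.}
For $g\in\Gamma$, let
\[
  \rho_g(x,u,y)=\sum_{j=0}^{p-1}\widetilde r(x+j/p,\,u+jg,\,y).
\]
This trigonometric polynomial is strictly positive and has period $(1/p,g,0)$,
so it lies in $\Cone_p$. For $1\leq j<p$, the map $g\mapsto jg$ permutes
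$\Gamma$. Therefore
\[
  p^{-d}\sum_{g\in\Gamma}\rho_g
  =\widetilde r+(p-1)\eta+\sum_{j=1}^{p-1}D(x+j/p,u,y),
\]
and so
\[
  1-|\widetilde H|^2=p^{-d}\sum_{g\in\Gamma}\rho_g
  +\Bigl[1-R^2-(p-1)\eta-\sum_{j=1}^{p-1}D(x+j/p,u,y)\Bigr].
\]
The constant term of the bracket exceeds $(p-1)\eta$. The moduli of its other
coefficients have sum at most $(p-1)\eta$, and none of them sits at a frequency
$(n,0,0)$. By Lemma~\ref{LEM:cone}, the bracket lies in $\Cone_p$.
\end{proof}

\section{Gap series on the circle}

\subsection{The iteration}

Let $P$ be a $1$-admissible trigonometric polynomial on $\T$, analytic in cases
(B) and (S). Put $p_{-1}=p_0=1$, and let $p_1<p_2<\ldots$ be the odd primes. We
construct trigonometric polynomials
\[
  F_k=P_k+G_k\qquad\text{on } X_k=\T\times\T^{m_k},
\]
where $P_k$ depends only on $x$, such that
\begin{enumerate}
\item[(a)] $G_k$ is a $p_{k-1}$-gapped increment over $\T$;
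\item[(b)] $F_k$ is $1$-admissible and $1-|F_k|^2\in\Cone_{p_k}(X_k)$.
\end{enumerate}
We start with $m_0=0$, $P_0=P$ and $G_0=0$. Property (b) holds because every
function is $1$-periodic. Suppose that $F_k$ has been constructed.

\paragraph{Step 1. Raising the norm.}
Choose $R<1$ so close to $1$ that $F_k$ is $R$-admissible,
$R^2-|F_k|^2\in\Cone_{p_k}(X_k)$ and $1-R^2<2^{-k-1}$. Lemma~\ref{LEM:poly} gives
a $p_k$-gapped polynomial increment $G$ over $X_k$ such that $F_k+G$ is
$R$-admissible and has constant $R$-deficit $\eta$, with
\begin{equation}\label{EQ:eta}
  2p_{k+1}\eta<1-R^2 .
\end{equation}

\paragraph{Step 2. Dilating the old variables.}
Write $m=m_k$. For a large integer $N$, put
\[
  P_{k+1}(x)=F_k(x,Nx,\ldots,N^mx),\qquad
  G^*(x,y)=G(x,Nx,\ldots,N^mx,y).
\]
The substitution sends a frequency $(n,\mu)\in\Z\times\Z^m$ to
\[
  n+\mu_1N+\ldots+\mu_mN^m .
\]
Frequencies with the same $\mu$ keep their distance. As $N\to\infty$,
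frequencies with different $\mu$ move arbitrarily far apart, and those with
positive $\mu$ tend to $+\infty$. Only finitely many frequencies are involved.
Hence, given any number $M_k$, we may choose $N$ so that:
\begin{itemize}
\item the substitution is injective on the spectrum of $F_k$, so that
$\|P_{k+1}\|_2=\|F_k\|_2$;
\item distinct frequencies of $P_{k+1}-P_k$ are at least $p_{k-1}$ apart;
\item these frequencies exceed $M_k$, in absolute value in case (R);
\item $G^*$ is a $p_k$-gapped increment over $\T$.
\end{itemize}
We always take $M_k\geq k+\deg P_k$, where the degree is the largest modulus of
a frequency. The number $M_k$ may depend on $P_k$ and on the number of terms of
$G_k$, since both are known before $N$ is chosen. The polynomial $P_{k+1}$ is
$1$-admissible, because it is a restriction of $F_k$.

\paragraph{Step 3. Returning to the cone.}
The function $P_{k+1}+G^*$ is a restriction of $F_k+G$. Hence it is
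$R$-admissible and has constant $R$-deficit $\eta$. By \eqref{EQ:eta} we may
apply Lemma~\ref{LEM:renew} with $p=p_{k+1}$. This gives
$F_{k+1}=P_{k+1}+G_{k+1}$ satisfying (a) and (b), with
\[
  \|F_{k+1}\|_2^2=R^2-\eta>1-2^{-k}.
\]

\paragraph{Step 4. Passing to the limit.}
The differences $P_{k+1}-P_k$ are orthogonal to each other and to $P$, and
$|P_k|<1$. Thus $P_k$ converges in $L^2(\T)$ to a function $\Theta$ with
$|\Theta|\leq1$. Since $\|P_k\|_2\to1$, we conclude that
\begin{equation}\label{EQ:unimod}
  |\Theta|=1\quad\text{a.e.},\qquad\|\Theta-P\|_2^2=1-\|P\|_2^2 .
\end{equation}
The $P_k$ are partial sums of the Fourier series of $\Theta$, and each has norm
less than $1$. So the spectrum of $\Theta$ is infinite. Within the block
$P_{k+1}-P_k$ the gaps are at least $p_{k-1}$, and this block lies at distance at
least $k$ from all earlier frequencies. Hence the gaps of $\Theta$ tend to
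infinity. By taking each $M_k$ large enough, we may also ensure that the $n$-th
positive frequency of $\Theta-P$ is at least $\Omega(n)$.

\subsection{Singular inner functions and indicator functions}

\begin{proof}[Proof of Theorem~\ref{THM:MAIN}\,(ii)]
Since $P$ has no zeros in the closed disc, it is $1$-admissible in case (S). The
iteration gives an inner function $\Theta$ of the required form. Each $P_k$ is
an analytic polynomial with a continuous logarithm on $\T$. By the argument
principle, it has no zeros in the disc. Now $P_k\to\Theta$ locally uniformly and
$\Theta(0)=P(0)\neq0$. By Hurwitz's theorem, $\Theta$ has no zeros.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:SET}]
Let $P$ be a Fej\'er mean of $f=2\cdot\mathbf 1_{E_0}-1$. The Fej\'er kernel is
positive almost everywhere and $0<|E_0|<1$, so $|P|<1$ on $\T$. The iteration in
case (R) gives a function $\Theta$ with values $\pm1$. Write
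$\Theta=2\cdot\mathbf 1_E-1$. Then (ii) holds, and $|E|=|E_0|$ because
$\widehat\Theta(0)=\widehat P(0)=\widehat f(0)$. By \eqref{EQ:unimod},
\[
  2\,|E\,\triangle\,E_0|^{1/2}=\|\Theta-f\|_2
  \leq(1-\|P\|_2^2)^{1/2}+\|P-f\|_2 .
\]
The right-hand side tends to zero as the order of the Fej\'er mean grows.
\end{proof}

\subsection{Blaschke products}

In case (B) the iteration gives an inner function of the required form, and it
remains to exclude a singular factor. We use the following special case of a
theorem of W.~Lawton \cite{lawton}: if $F$ is a nonzero trigonometric polynomial
on $\T^{1+m}$, then
\begin{equation}\label{EQ:lawton}
  \lim_{N\to\infty}\int_\T\log|F(x,Nx,\ldots,N^mx)|\,dx
  =\int_{\T^{1+m}}\log|F| .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{THM:MAIN}\,(i)]
We make a particular choice of $G$ in Step~1 of the iteration. Having fixed $R$,
take $\sigma>0$ so small that $6p_{k+1}\sigma<1-R^2$, and that $R_0=R-\sigma$
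still satisfies $R_0^2-|F_k|^2\in\Cone_{p_k}(X_k)$. Lemma~\ref{LEM:poly} gives an
increment $G^\circ$ such that $F_k+G^\circ$ is $R_0$-admissible, with constant
$R_0$-deficit $\eta_0<\sigma^3$. Append a variable $w$ and let
\[
  G=G^\circ+\sigma e(w).
\]
This is a $p_k$-gapped increment, and $F_k+G$ is $R$-admissible. Its $R$-deficit
is $2R_0\sigma+\eta_0<3\sigma$, so \eqref{EQ:eta} holds.

By \eqref{EQ:Gtilde}, Steps~2 and~3 then produce
\[
  F_{k+1}=H_0+\sigma q(u)e(w),
\]
where $H_0$ does not depend on $w$ and $\|H_0\|_2^2=R_0^2-\eta_0$. If the
approximations in \eqref{EQ:Gtilde} are close enough, we also have $|H_0|<R_0$
and $|q|\geq1/2$. Let $\tau=\max(|H_0|^2,\sigma^2/4)$. Then
\[
  \log\frac{R_0^2}{\tau}\leq\frac{R_0^2-\tau}{\tau}
  \leq\frac{4(R_0^2-|H_0|^2)}{\sigma^2}.
\]
Applying Jensen's formula in the variable $w$, we obtain
\[
  \int\log|F_{k+1}|=\int\log\max(|H_0|,\sigma|q|)
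  \geq\tfrac12\int\log\tau\geq\log R_0-2\sigma .
\]
The right-hand side tends to zero as $k\to\infty$. By \eqref{EQ:lawton}, we may
choose the integers $N$ in Step~2 so large that
\[
  \int_\T\log|P_k|\,dx\to0 .
\]

For $k\geq2$, once $P_k$ is known, choose $r_k<1$ such that $P_k$ has no zeros
on $|z|=r_k$ and the mean of $\log|P_k|$ over this circle is at least
$\int_\T\log|P_k|\,dx-2^{-k}$. Then take $M_k$ so large that
\[
  \sum_{n>M_k}r_k^n\leq2^{-k}\min_{|z|=r_k}|P_k(z)|,
\]
and keep the sequence $\{M_k\}$ increasing. The Taylor coefficients of $\Theta$
are bounded by $1$, so $|\Theta|\geq(1-2^{-k})|P_k|$ on $|z|=r_k$. It follows
that
\[
  \int_\T\log|\Theta(r_ke(x))|\,dx\to0 .
\]
If $S$ is the singular factor of $\Theta$, each of these integrals is at most
$\log|S(0)|$. Hence $|S(0)|=1$, and $\Theta$ is a Blaschke product.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{COR:approx}]
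For $r<1$, a sufficiently long Taylor section $P$ of $rf(rz)$ satisfies $|P|<1$
on $\T$. If $f$ has no zeros, then $P$ has none in the closed disc. Apply
Theorem~\ref{THM:MAIN} with $\Omega(1)$ large. Since
$|\Theta(z)-P(z)|\leq|z|^{\Omega(1)}/(1-|z|)$, letting $r\to1$ gives locally
uniform approximation. If $f$ is inner, the approximants converge weakly in
$H^2$ and have the same norm as $f$, so they converge in norm.
\end{proof}

\section{An upper bound for the gaps}

The proof uses only one consequence of being inner. Let $\Lambda$ be the
spectrum of an inner function $\Theta$. For every $d>0$,
\[
  \sum_n\widehat\Theta(n+d)\overline{\widehat\Theta(n)}=0 ,
\]
so this sum cannot have exactly one nonzero term. In other words, every
positive difference of two elements of $\Lambda$ has a second representation as
such a difference. In particular, $\Lambda$ is infinite unless $\Theta$ is a
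monomial.

\begin{proof}[Proof of Theorem~\ref{THM:UPPER}]
Let $\phi(t)=t\exp(-\frac13\sqrt{\log t})$, which increases for large $t$.
Suppose that $\lambda_n-\lambda_{n-1}\geq\phi(\lambda_n)$ for all large $n$. Let
$T$ be large and put $W=\exp(\frac13\sqrt{\log T})$. Then there is $b_0$,
independent of $T$, such that
\begin{equation}\label{EQ:sep}
  b-a\geq\frac{\min(b,T)}{W},\qquad a,b\in\Lambda,\quad a<b,\quad b\geq b_0 .
\end{equation}
In particular, if such a pair has $b-a<T/W$, then $b\leq W(b-a)$. Write
$n(t)=\#(\Lambda\cap[0,t])$.

\medskip\noindent\emph{Step 1. The spectrum has no long holes.}
We claim that $\Lambda$ meets $(t,Wt]$ whenever $\sqrt T\leq t<T/W$. Let
$\lambda$ be the largest element of $\Lambda\cap[0,t]$. For large $T$ it exceeds
$b_0$ and $\lambda_0$. Take a second representation $\lambda-\lambda_0=b-a$.
Then $a>\lambda_0$, so $b>\lambda$ and therefore $b>t$. By \eqref{EQ:sep},
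$b\leq W(\lambda-\lambda_0)\leq Wt$.

\medskip\noindent\emph{Step 2. The counting function doubles.}
Suppose that $t\geq\sqrt T$ and $2W^3t<T$. By Step~1, there is
$\lambda\in\Lambda\cap(2Wt,2W^2t]$. For each $\mu\in\Lambda\cap[0,t]$, take a
second representation
\[
  \lambda-\mu=b_\mu-a_\mu .
\]
Since $b_\mu\neq\lambda$, \eqref{EQ:sep} gives
$|a_\mu-\mu|=|b_\mu-\lambda|\geq\lambda/W>2t$. Hence $a_\mu>t$ and
$b_\mu>\lambda$. Also $a_\mu<b_\mu\leq W\lambda\leq2W^3t$.

If $a_\mu=a_{\mu'}$, then $|b_\mu-b_{\mu'}|=|\mu-\mu'|\leq t<\lambda/W$. By
\eqref{EQ:sep}, this forces $b_\mu=b_{\mu'}$ and $\mu=\mu'$. Thus
$\mu\mapsto a_\mu$ is an injection into $\Lambda\cap(t,2W^3t]$, and
\[
  n(2W^3t)\geq2\,n(t).
\]

\medskip\noindent\emph{Step 3. Counting.}
Iterating Step~2 from $t=\sqrt T$ gives
\[
  \log n(T)\geq\Bigl(\frac{\log T}{2\log(2W^3)}-1\Bigr)\log2
  =\Bigl(\frac{\log2}{2}+o(1)\Bigr)\sqrt{\log T}.
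\]
On the other hand, by \eqref{EQ:sep}, consecutive elements of
$\Lambda\cap[b_0,T]$ have ratio at least $1+1/W$. Hence $n(T)=O(W\log T)$, and
\[
  \log n(T)\leq\bigl(\tfrac13+o(1)\bigr)\sqrt{\log T}.
\]
Since $\frac12\log2>\frac13$, this is a contradiction for large $T$.
\end{proof}

\end{document}
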